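# The exact asymptotic limit of the modular-form bound for lattices and self-dual codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical upper bounds for the minimum of an even unimodular or modular lattice rest on one fact: its theta series is a modular form with nonnegative coefficients. We determine exactly what this fact implies in high dimension, at levels 1, 2 and 3. We solve the same problem for doubly-even self-dual codes. In each case the optimal constant is given by the free boundary of a planar obstacle problem, and it is strictly smaller than the bounds of Krasikov–Litsyn and Rains. In particular, a unimodular Eisenstein lattice of large rank $k$ has minimal norm less than $0.1625\,k$.

## 1. Introduction

A lattice $L$ is *$N$-modular* if $L\cong\sqrt N L^*$. A unimodular hermitian lattice of rank $k$ over the Eisenstein integers, with the form $2\operatorname{Re}h$, is an even 3-modular lattice of dimension $2k$. Abdukhalikov and Scharlau [1] classified these Eisenstein lattices in ranks 14 and 15, and noted that classification may go no further. We study the question behind such classifications: how large can the minimum be?

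We treat three *lattice cases* $N=1,2,3$, and *case II*, that of doubly-even self-dual binary codes.

| case | $\Theta$ | $k_0$ | $w$ |
|---|---|---|---|
| 1 | $\theta_{E_8}$ | 4 | 12 |
| 2 | $\theta_{D_4}$ | 2 | 8 |
| 3 | $\theta_{A_2}$ | 1 | 6 |
| II | $1+14q+q^2$ | 8 | 24 |

Put $\Delta=q\prod_{n\ge1}(1-q^n)^w(1-q^{Nn})^w$ in the lattice cases and $\Delta=q(1-q)^4$ in case II. For $k$ divisible by $k_0$, let $M_k$ be the real span of
$$B_i=\Theta^{(k-wi)/k_0}\Delta^i=q^i+\cdots\qquad(0\le i\le k/w).$$

By Hecke and Quebbemann [12], $M_k$ is the space of modular forms for the Fricke group $\Gamma_0(N)^+$ that transform like $\Theta^{k/k_0}$. It contains the theta series $\sum q^{(x,x)/2}$ of every even $N$-modular lattice of dimension $2k$. In case II, by Gleason [3], it contains the enumerator $\sum q^{\mathrm{wt}(x)/4}$ of every doubly-even self-dual code of length $k$.

Half the minimum of the lattice, or a quarter of the minimum distance of the code, is therefore at most
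$$d(k)=\max\{d:\ \text{some } f=1+O(q^d)\text{ in }M_k\text{ has all coefficients}\ge0\}.$$

**Known results.** Mallows, Odlyzko and Sloane [9, 10] and Quebbemann [12] give $d(k)\le\lfloor k/w\rfloor+1$. This is the bound that defines extremal lattices and codes. Equality fails for large $k$ [9, 17, 6].

The slope $1/w$ was lowered by Krasikov and Litsyn for codes [7, 8] and by Rains for lattices [13]. To my knowledge their constants, listed below, are the best known. Rains also showed that further linear relations gain any fixed multiple of $\sqrt k$, but this does not change the slope.

The recent exact solutions of the Cohn–Elkies program [11] and the half-rate Delsarte program [15] give the constants $\sqrt N/\pi^2$ and $\frac12-\frac1\pi$. These are weaker in all four cases.

We determine the asymptotics of $d(k)$.

**Theorem 1.** *In each of the four cases,*
$$\lim_{k\to\infty}d(k)/k=\delta_*,$$
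*where $\delta_*$ is the free-boundary constant defined in (2.2). For every $\delta<\delta_*$ and all large $k$, there is even an $f=1+\sum_{n>\delta k}f_nq^n\in M_k$ whose coefficients are nonnegative integers.*

*Put $c_*=\delta_*$ in the lattice cases and $c_*=4\delta_*$ in case II. Then $c_*$ satisfies the bounds in the last column.*

| case | classical | best previous [8, 13] | optimal constant |
|---|---|---|---|
| 1 | $1/12$ | $0.0833210\ldots$ | $0.0833083<c_*<0.0833089$ |
| 2 | $1/8$ | $0.1246710\ldots$ | $0.12428<c_*<0.12437$ |
| 3 | $1/6$ | $0.1643714\ldots$ | $0.1610<c_*<0.1625$ |
| II | $1/6$ | $0.1656298\ldots$ | $0.1642<c_*<0.1647$ |

**Corollary 2.** *With $c_*$ taken from the relevant row:*

- *An even $N$-modular lattice of dimension $n$, for $N=1,2,3$, has minimum at most $(c_*+o(1))n$.*
- *A unimodular Eisenstein lattice of large rank $k$ has minimal norm less than $0.1625\,k$.*
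- *A doubly-even self-dual code of length $n$ has minimum distance at most $(c_*+o(1))n$.*

*No smaller constant than $c_*$ follows from the modularity, positivity and integrality of the theta series or weight enumerator.*

The lower bound in Theorem 1 constructs forms, not lattices or codes. Odd lattices and singly-even codes, which [13] also covers, are not treated here.

**Method.** Write $f=E+g$, with $E$ the Eisenstein series and $g$ a cusp form. A gap in $f$ means that $g$ cancels the first coefficients of $E$. Positivity forces $g$ to be essentially no larger than $E-1$. An obstacle problem then decides how many coefficients a cusp form of that size can cancel.

Subharmonic envelopes, and their use with Hörmander's estimate, come from weighted potential theory [14, 2]. Salmon [16] used obstacle problems for the unrestricted Delsarte program. Step 1 of §5 is in the spirit of the binomial bounds of [7] and of the argument of Hartman, Keller and Stoica [4].

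## 2. The obstacle problem

Write $q=e^{-t+i\theta}$. Define
$$\varphi(t)=\log\frac{2\pi}{\sqrt N\,t},\qquad t_0=\frac{2\pi}{\sqrt N}\qquad\text{(lattice cases)},$$
$$\varphi(t)=\log\frac{1+e^{-t/4}}{\sqrt2},\qquad t_0=4\log(1+\sqrt2)\qquad\text{(case II)},$$
and put $q_0=e^{-t_0}$. The function $\varphi$ is decreasing and strictly convex. For $0<\delta\le 1/w$, define $t_\delta$ by $-\varphi'(t_\delta)=\delta$.

Let $X=\{0<|q|<1\}$ in the lattice cases and $X=\{0<|q|\le1,\ q\ne1\}$ in case II. The function
$$J=\Theta^{w/k_0}/\Delta=q^{-1}+J_0+J_1q+\cdots$$
has nonnegative coefficients and maps $X$ onto $\mathbb C$. For $z\in\mathbb C$, let $t(z)$ be the largest value of $t$ on the fibre $J^{-1}(z)$. Call the points attaining it *reduced*. We use three standard facts.

- The function $t(z)$ is continuous. Its minimum $t_{\min}$ is $\pi\sqrt3$, $\pi$, $\pi/\sqrt3$, $\log(7+4\sqrt3)$ in the four cases, and is attained at $z=0$. In particular $t_{\min}>1.8$.
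- Every $q$ with $0<|q|\le q_0$ is reduced, and $J$ is injective on $0<|q|<q_0$.
- $J'(q_0)=0$.

In the lattice cases, with $q=e^{2\pi i\tau}$, these are read off from the fundamental domain $|\operatorname{Re}\tau|\le\frac12$, $|\tau|\ge N^{-1/2}$. In case II, $s\mapsto J(s^4)$ is the quotient map of the sphere by the octahedral group, and $s^4$ is reduced when $0$ is a vertex of the octahedron nearest to $s$. The point $q_0$ comes from the fixed point of the Fricke or MacWilliams involution.

For $t>t_0$, the set $D_t=\{z:t(z)\le t\}$ is a closed Jordan domain. Its boundary $\Gamma_t$ is the image of $|q|=e^{-t}$.

Put
$$\Psi(q)=\varphi(t)-\tfrac1w\log|\Delta(q)|.$$
Let $\omega(t)=-\frac12\log t$ in the lattice cases and $\omega(t)=\varphi(t)-\frac12\log(1+e^{-t/2})$ in case II. Then $\omega$ is strictly decreasing. By the invariance of $\Delta$, the function $\Psi-\omega(t)$ is constant on the fibres of $J$. So we may define the continuous *obstacle* $\psi$ on $\mathbb C$ by $\psi(J(q))=\Psi(q)$ for reduced $q$. For every $q\in X$, with $z=J(q)$,
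$$\Psi(q)=\psi(z)+\omega(t)-\omega(t(z))\ \ge\ \psi(z).\tag{2.1}$$

Let $U$ be the supremum of all subharmonic functions on $\mathbb C$ that are at most $\psi$. The obstacle is bounded below and has gradient $O(1/|z|)$ at infinity, so it is uniformly continuous. Translating minorants shows that $U$ is uniformly continuous too. Hence $U$ is subharmonic. By Poisson modification, $U$ is harmonic where $U<\psi$. Also $U(\bar z)=U(z)$.

**Definition.**
$$t_*=\min\{t>t_0:\ U=\psi\text{ at }J(e^{-t})\},\qquad \delta_*=-\varphi'(t_*).\tag{2.2}$$

Thus $c_*=1/t_*$ in the lattice cases and $c_*=1/(1+e^{t_*/4})$ in case II.

## 3. The contact set

Put $W(q)=\Psi(q)-U(J(q))\ge0$. Write $\Psi=F(t)+R(q)$, where
$$F(t)=\varphi(t)+\frac tw,\qquad R(q)=-\frac1w\log\left|\frac{\Delta}{q}\right|=\operatorname{Re}\sum_{n\ge1}a_nq^n.$$
Since $F''>0$, the obstacle is smooth and strictly subharmonic on $\{t(z)>t_0\}$. Let $T=t_{1/w}$ be the minimum point of $F$, and set
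$$r=e^{-T},\quad a=a_1,\quad\varepsilon=ar,\quad\lambda=F''(T),\quad\alpha=\frac{2\varepsilon}\lambda,\quad\eta=2.55\,r+\frac{r^2}{q_0^2}.$$

The following table records these quantities and defines $u_\pm$.

| case | $T$ | $a$ | $\lambda$ | $\alpha\le$ | $\eta\le$ | $u_-$ | $u_+$ |
|---|---|---|---|---|---|---|---|
| 1 | 12 | 2 | $1/144$ | 0.00354 | 0.000027 | 0.00352 | 0.0036 |
| 2 | 8 | 1 | $1/64$ | 0.04294 | 0.00167 | 0.041 | 0.046 |
| 3 | 6 | 1 | $1/36$ | 0.1785 | 0.0151 | 0.154 | 0.21 |
| II | $4\log5$ | $1/6$ | $5/576$ | 0.06144 | 0.0071 | 0.057 | 0.071 |

In all cases $q_0<0.03$, $r<0.0025$, $r/q_0<0.0933$ and $u_+\le1.2\alpha$.

**Proposition 3.** *The number $t_*$ exists, and:*

1. *$W(e^{-t})>0$ for $0<t<t_*$;*
2. *$U(z)=\psi(z)$ whenever $t(z)\ge t_*$;*
3. *$T+u_-<t_*\le T+u_+$.*

Part 3 gives the numerical bounds in Theorem 1. Part 2 says that the free boundary comes closest to the cusp on the positive $q$-axis. This is what makes our upper and lower bounds agree.

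### 3.1. Elementary estimates

The product for $\Delta$ gives
$$0\le a_n\le a\,(5/2)^{n-1},\qquad R(q)\ge-\tfrac54a|q|\quad\text{for reduced }q.\tag{3.1}$$
For the second inequality put $x=|q|\le e^{-t_{\min}}$. Then use $R\ge-\frac{x}{1-x}-\frac{x^N}{1-x^N}$ in the lattice cases and $R\ge-x/6$ in case II.

Put $\zeta=q/q_0$ and use the affine coordinate $Z=q_0(z-J_0)$. At $z=J(q)$,
$$Z=\zeta^{-1}+\sum_{j\ge1}b_j\zeta^j,\qquad b_j\ge0,\qquad\sum jb_j=1.\tag{3.2}$$
The last equation expresses $J'(q_0)=0$.

We claim that
$$\psi\le F(T)+1.01\varepsilon\ \text{ on }\Gamma_T,\qquad \psi>F(T)+1.01\varepsilon\ \text{ on }D_{T-0.86},\tag{3.3}$$
$$\psi(z)\ge F(\max(t(z),T))-1.34\varepsilon\ \text{ on }\mathbb C.\tag{3.4}$$

The bound on $\Gamma_T$, and (3.4) for $t(z)\ge T$, follow from (3.1). Now let $s=T-t(z)\ge0$. As $F''$ is decreasing,
$$(\psi-F(T))/\varepsilon\ \ge\ s^2/\alpha-\tfrac54e^s.$$
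For $s\le0.86$ this is at least $5.6s^2-\frac54(1+s+s^2)\ge-1.34$.

For $0.86\le s\le T-t_{\min}$ we need $(s^2/\alpha-1.01)e^{-s}>\frac54$. The left side is unimodal on $s>0$, so it suffices to check endpoints. It exceeds $1.32$ at $s=0.86$. It exceeds $1.46$ at $s=6.6,\ 4.9,\ 4.2,\ 3.9$ in the four cases, and these numbers exceed $T-t_{\min}$. This proves the claim.

Constants are subharmonic, so (3.3), (3.4) and the maximum principle give
$$F(T)-1.34\varepsilon\le U\le F(T)+1.01\varepsilon\ \text{ on }D_T,\qquad U<\psi\ \text{ on }D_{T-0.86}.\tag{3.5}$$

### 3.2. Contact for $t(z)\ge T+u_+$

Write $u=u_+$ and let $h=\varepsilon(r/q_0)\operatorname{Re}Z$. We first bound $\psi-h$ from below on $D_{T+u}$.

By (3.2), $|h|\le1.01\varepsilon$ on $D_T$. Hence $\psi-h>F(T)$ on $D_{T-0.86}$.

For $-u\le s=T-t\le0.86$, formulas (3.1) and (3.2) give
$$\bigl|\psi-h-F(t)-2\varepsilon\sinh s\cos\theta\bigr|\le\varepsilon\eta\max(1,e^{2s}).\tag{3.6}$$
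On this range we have
$$2\sinh|s|\le2|s|+0.3s^2,\qquad \max(1,e^{2s})\le1+2|s|+4s^2,$$
$$F(t)-F(T)\ge\varepsilon s^2\left(\tfrac1\alpha-\tfrac2{15}\right).$$
The last inequality uses $u\le1.2\alpha$ and $F''(T+v)\ge\lambda(1-v/3)$ for $v\ge0$. Therefore
$$\frac{\psi-h-F(T)}{\varepsilon}\ge\left(\frac1\alpha-\frac12\right)s^2-2(1+\eta)|s|-\eta\ge-\mu,\qquad \mu=\eta+\frac{(1+\eta)^2\alpha}{1-\alpha/2}.$$
So the harmonic function $\ell=h+F(T)-\mu\varepsilon$ satisfies $\ell\le\psi$ on $D_{T+u}$. By (3.6), $\psi-\ell\le(\eta+\mu)\varepsilon$ on $\Gamma_T$.

Let $\psi_1\le\psi$ be obtained from $F+R$ by replacing $F$, for $t\le T+u$, by its tangent line at $T+u$. It is subharmonic on $\{t(z)>t_0\}$. On $\Gamma_T$,
$$\psi-\psi_1=\int_0^u vF''(T+v)\,dv\ge\varepsilon\,\frac{u^2}{\alpha}\left(1-\frac{2u}9\right).$$
The tabulated values satisfy $\frac{u^2}\alpha(1-\frac{2u}9)>\eta+\mu$. With the left side rounded down and the right side rounded up, the four comparisons are
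$$0.00365>0.00361,\quad0.0487>0.0474,\quad0.235>0.233,\quad0.0807>0.0785.$$

Thus $\psi_1<\ell$ on $\Gamma_T$, while $\ell\le\psi_1=\psi$ on $\Gamma_{T+u}$. Consider the function equal to $\ell$ on $D_T$, to $\max(\ell,\psi_1)$ on $D_{T+u}\setminus D_T$, and to $\psi$ elsewhere. By the gluing lemma it is a subharmonic minorant of $\psi$. Hence $U=\psi$ for $t(z)\ge T+u_+$.

Together with (3.5), this shows that $t_*$ exists and that $T-0.86<t_*\le T+u_+$. Part 1 follows from the definition of $t_*$ when $t>t_0$. When $t\le t_0$, it follows from (3.5) if $e^{-t}$ is reduced, and from (2.1) otherwise.

### 3.3. Proof of part 2

We first show that on the circle $|\zeta|=4/5$ the even function $\theta\mapsto W$ decreases on $[0,\pi]$.

We have $re^{0.86}/q_0<2/9$, and $|Z|>4.27$ for $|\zeta|\le2/9$. By (3.5), $U$ is therefore harmonic near the disc $|Z|\le\rho=4.25$. Its oscillation there is at most $2.35\varepsilon\le0.22\,aq_0$. Thus
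$$U=\operatorname{Re}\sum_{n\ge0} U_n(Z/\rho)^n,\qquad U_n\in\mathbb R,\qquad |U_n|\le\tfrac2\pi\cdot0.22\,aq_0\le0.141\,aq_0\quad(n\ge1).$$

On the circle write $Z=\sum_j\beta_je^{ij\theta}$ with $\beta_j\ge0$, and put $\sigma_l=\sum j^l\beta_j$. By (3.2),
$$\sigma_0\le2.05,\qquad|\sigma_1|\le1.25,\qquad\sigma_2\le2.9.$$
The Fourier coefficients of $Z^n$ are nonnegative, and $|\sin j\theta|\le|j|\sin\theta$ on $[0,\pi]$. Hence
$$|\partial_\theta\operatorname{Re}Z^n|\le\bigl(n\sigma_0^{n-1}\sigma_2+n(n-1)\sigma_0^{n-2}\sigma_1^2\bigr)\sin\theta.$$
Summing over $n$ gives
$$|\partial_\theta (U\circ J)|\le0.141\,aq_0\left(\frac{2.9\rho}{2.2^2}+\frac{2(1.25)^2\rho}{2.2^3}\right)\sin\theta\le0.54\,aq_0\sin\theta.$$
On the other hand, (3.1) and $q_0<0.03$ give
$$-\partial_\theta R\ge0.8\,aq_0\Bigl(1-\sum_{n\ge2}n^2(0.06)^{n-1}\Bigr)\sin\theta\ge0.57\,aq_0\sin\theta.$$
So $W$ decreases, as claimed.

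Next we apply Alexandrov's reflection method. Fix $0<\sigma\le\pi/2$. On the half-strip $t\ge t_0+\log\frac54$, $\sigma-\pi\le\theta\le\sigma$, consider
$$G(t,\theta)=W(t,2\sigma-\theta)-W(t,\theta).$$
It vanishes on the two sides and, by §3.2, for large $t$. On the bottom edge $G\le0$, because $\cos\theta\ge\cos(2\sigma-\theta)$.

The function $V=\varphi(t)-W=U\circ J+\frac1w\log|\Delta|$ is subharmonic, and it is harmonic where $W>0$. So $G=V(t,\theta)-V(t,2\sigma-\theta)$ is subharmonic where $G>0$. The maximum principle gives $G\le0$. In particular $W(t,2\sigma)\le W(t,0)$.

Taking $t=t_*$ shows that $U=\psi$ on all of $\Gamma_{t_*}$. The function equal to $U$ on $D_{t_*}$ and to $\psi$ outside is then continuous. It is subharmonic, since it dominates $U$ and equals $U$ on $\Gamma_{t_*}$. By maximality it equals $U$. This proves part 2.

### 3.4. The lower bound for $t_*$

Take $t_*<t'<t''$, and put $q_1=e^{-t''}$ and $\zeta_1=q_1/q_0$. Let $\nu\ge0$ be the restriction of $\frac1{2\pi}\nabla^2U$ to $D_{t'}$.

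Suppose $K$ is holomorphic near $D_{t'}$, and that $K(J(q))=\sum_{n\in\mathbb Z}\kappa_nq^n$ near $|q|=e^{-t'}$, with real $\kappa_n$. Since $U=F+R$ near $\Gamma_{t'}$, Green's formula gives
$$\int\operatorname{Re}K\,d\nu=\kappa_0F'(t')-\sum_{n\ge1}na_n\kappa_{-n}.$$
In particular $\nu$ has mass $F'(t')$.

Now take
$$K(z)=\frac{-q_1J'(q_1)}{J(q_1)-z}.$$
The function $K(J(q))-q/(q-q_1)$ is holomorphic on $|q|<q_0$ and vanishes at $0$. Hence $\kappa_{-n}=q_1^n$ for $n\ge0$.

Let $Z_1$ be the value of (3.2) at $\zeta_1$. On $D_{t'}$ we have $|Z|<Z_1$, so $\operatorname{Re}\frac1{Z_1-Z}\ge\frac1{2Z_1}$. Therefore
$$\operatorname{Re}K\ge\frac{\zeta_1^{-1}-\sum jb_j\zeta_1^j}{2Z_1}\ge\frac{1-\zeta_1^2}{2(1+\zeta_1^2)}.$$
Insert this in Green's formula, discard the terms with $n\ge2$, and let $t',t''\downarrow t_*$. At $t=t_*$ we obtain
$$F'(t)\ \ge\ 2ae^{-t}\,\frac{1+\zeta^2}{1+3\zeta^2},\qquad\zeta=e^{t_0-t}.\tag{3.7}$$

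The left side increases with $t$ and the right side decreases. At $t=T+u_-$ the inequality fails. With the left side rounded up and the right side rounded down, the four comparisons are
$$2.444\cdot10^{-5}<2.448\cdot10^{-5},\qquad 6.38\cdot10^{-4}<6.42\cdot10^{-4},$$
$$4.18\cdot10^{-3}<4.19\cdot10^{-3},\qquad4.93\cdot10^{-4}<5.01\cdot10^{-4}.$$
Thus $t_*>T+u_-$, and Proposition 3 is proved. ∎

## 4. Cusp forms and the Eisenstein series

From now on $k$ is large. The letters $c,C$ denote positive constants that are independent of $k$ and may change from line to line.

Let $S_k$ be the span of the $B_i$ with $i\ge1$. For $g=\sum g_nq^n\in S_k\otimes\mathbb C$, put
$$\|g\|=\sup_{q\in X}|g(q)|e^{-k\varphi(t)}.$$
With $m=\lfloor k/w\rfloor$, we have $g=B_mP(J)$ for a polynomial $P$ of degree less than $m$. Thus
$$|g(q)|e^{-k\varphi(t)}=|z|^{k/w-m}|P(z)|\,e^{-k\Psi(q)},\qquad z=J(q).\tag{4.1}$$
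By (2.1), the norm is finite and equals the supremum over reduced $q$. For $g\neq0$, the function $\frac1k\log(|z|^{k/w-m}|P|/\|g\|)$ is a subharmonic minorant of $\psi$, so it is at most $U$. This gives
$$|g(q)|\le\|g\|\,e^{k\varphi(t)-kW(q)}.\tag{4.2}$$

Let $I$ be the set of all $n\ge1$ in the lattice cases, and $I=\{1,\dots,k/8\}$ in case II. In case II every $f\in M_k$ satisfies $f_n=f_{k/4-n}$, so it suffices to control the constant term and the coefficients indexed by $I$.

Put $m_n=\inf_{t>0}e^{k\varphi(t)+nt}$. Cauchy's estimate gives $|g_n|\le\|g\|m_n$.

**Lemma 4.** *There is $E=1+\sum e_nq^n\in M_k$, with all $e_n\ge0$, such that:*

1. *$m_n/k\le e_n\le km_n$ for $n\in I$ with $n\le k$;*
2. *$E(e^{-t})-1\le k^4e^{k\varphi(t)}$ for $t\ge1$;*
3. *in the lattice cases, $|g_n|\le e^{-ck}\|g\|e_n$ for all $n>k$ and $g\in S_k\otimes\mathbb C$.*

*In particular, $|g_n|\le k\|g\|e_n$ for all $n\in I$.*

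*Proof.* In the lattice cases take the Eisenstein series of $\Gamma_0(N)^+$ with the multiplier of $\Theta^{k/k_0}$. Exactly one double coset of the translation group has lower left entry $\sqrt N$. All other nontrivial ones have lower left entry at least $\sqrt{2N}$. Lipschitz's and Stirling's formulas give, uniformly in $n$,
$$e_n=(1+o(1))\left(\frac{2\pi}{\sqrt N}\right)^k\frac{n^{k-1}}{\Gamma(k)}=(1+o(1))\sqrt{\frac k{2\pi}}\;\frac{m_n}n.$$
This proves part 1.

For part 2, each term $e_ne^{-nt}$ is at most $ke^{k\varphi(t)}$. From $n=k^2$ on, the ratio of consecutive terms is less than $1/2$.

For part 3, (2.1) and (4.1) give $|g(q)|\le(t/1.8)^{k/2}\|g\|e^{k\varphi(t)}$. Cauchy's estimate at $t=k/n<1$ then yields $|g_n|\le1.8^{-k/2}\|g\|\,m_nk/n$, which suffices.

In case II take
$$E=\frac{1+q^{k/4}+2^{2-k/2}\sum_{n\ge0}\binom k{4n}q^n}{1+2^{2-k/2}}.$$
It comes from the invariant $x^k+y^k+2^{-k/2}\sum_{j=0}^3(x+i^jy)^k$ of Gleason's group, so it lies in $M_k$. Part 1 follows from the standard estimate
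$$\binom kj\le\inf_{s>0}\frac{(1+s)^k}{s^{j}}\le(k+1)\binom kj.$$
For part 2, $E(e^{-t})-1\le5e^{k\varphi(t)}$. ∎

## 5. The upper bound

Fix $\delta$ with $\delta_*<\delta<1/w$, so that $T<t_\delta<t_*$. Suppose that $f\in M_k$ has nonnegative coefficients, that $f_0=1$, and that $f_n=0$ for $1\le n\le\delta k$. We derive a contradiction for large $k$.

Put $g=f-E\in S_k$. Then $g_n\ge-e_n$ for all $n\ge1$, with equality for $n\le\delta k$.

**Step 1: positivity bounds the norm.** Let
$$A(t)=e^{-k\varphi(t)}\sum_{n\ge1}|g_n|e^{-nt}.$$
Then $\|g\|\le\sup_{t\ge1}A(t)$.

By Proposition 3(1), $W(e^{-t})\ge c$ on $[1,t_\delta]$. Since $|g_n|\le g_n+2e_n$, inequality (4.2) and Lemma 4(2) give
$$A(t)\le e^{-ck}\|g\|+2k^4\qquad(1\le t\le t_\delta).$$

Now let $t\ge t_\delta$. The terms with $n\le\delta k$ contribute at most $k^4$ to $A(t)$. Each term with $n>\delta k$ decreases with $t$, because $-\varphi'(t)\le\delta$. So $A(t)\le k^4+A(t_\delta)$.

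Altogether $\|g\|\le e^{-ck}\|g\|+3k^4$, and therefore
$$\|g\|\le4k^4.\tag{5.1}$$

**Step 2: a cusp form of this size cannot cancel $E$.** Choose $\delta'\in(\delta_*,\delta)$ and $0<\gamma<\min(\delta',\delta-\delta')$. Put $t'=t_{\delta'}<t_*$, $n=\lfloor\delta'k\rfloor$ and $l=\lfloor\gamma k\rfloor$. Consider
$$Q=\frac1{2\pi}\int_{-\pi}^{\pi}g(e^{-t'+i\theta})\,e^{-in\theta}\cos^{2l}(\theta/2)\,d\theta.$$
All indices $n+j$ with $|j|\le l$ lie in $[1,\delta k]$. Hence
$$Q=-4^{-l}\sum_{|j|\le l}\binom{2l}{l+j}e_{n+j}\,e^{-(n+j)t'}.$$
The terms all have the same sign. The infimum defining $m_n$ is attained at $t'+O(1/k)$. Keeping only $j=0$ and using Lemma 4(1), we get
$$|Q|\ge\frac{e_ne^{-nt'}}{2l+1}\ge c\,k^{-2}e^{k\varphi(t')}.$$

On the other hand, (4.2) and (5.1) give
$$|Q|\le4k^4e^{k\varphi(t')}\max_{|\theta|\le\pi}\ e^{-kW(t',\theta)}\cos^{2l}(\theta/2).$$
By Proposition 3(1), $W(t',\theta)\ge c$ on a fixed neighbourhood of $\theta=0$. Outside that neighbourhood the cosine factor is exponentially small. So $|Q|\le e^{-ck}e^{k\varphi(t')}$, a contradiction.

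This proves $\limsup d(k)/k\le\delta_*$. ∎

## 6. Forms attaining the bound

We first show that, below $\delta_*$, the initial coefficients of a cusp form can be prescribed with almost no effect on the later ones.

**Proposition 5.** *Fix $0<\delta<\delta_*$. For large $k$ and any real numbers $y_n$ $(1\le n\le\delta k)$ with $|y_n|\le1$, there is $g\in S_k$ with*
$$g_n=y_ne_n\quad(1\le n\le\delta k),\qquad |g_n|\le e^{-ck}e_n\quad(n\in I,\ n>\delta k).$$
*Here $c>0$ depends only on $\delta$.*

We use Hörmander's theorem [5] in the following form. Let $\Phi$ be continuous and subharmonic on $\mathbb C$. Let $v$ be smooth with compact support, and suppose that $\Phi$ is smooth and strictly subharmonic near that support. Then there is a smooth $Y$ with $\partial Y/\partial\bar z=v$ and
$$\int|Y|^2e^{-\Phi}\le4\int\frac{|v|^2e^{-\Phi}}{\nabla^2\Phi}.$$
This follows from the case of smooth, strictly subharmonic weights: mollify $\Phi$, add a small multiple of $|z|^2$, and take a weak limit.

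*Proof.* Put $p(q)=\sum_{1\le n\le\delta k}y_ne_nq^n$, and set $y_n=0$ for $n>\delta k$. Choose $t_*<t_1<t_2<t_\delta$. We have
$$|p|\le k^2e^{k\varphi(t)}\ \text{ for all }t,\qquad |p|\le e^{-ck}e^{k\varphi(t)}\ \text{ for }t\le t_2.\tag{6.1}$$
The first bound follows from Lemma 4(1). For the second, each term of $p$ is at most
$$k\,e^{k\varphi(t)}\exp\bigl(-k[\varphi(t)-\varphi(t_\delta)-\delta(t_\delta-t)]\bigr).$$
By strict convexity, the bracket is bounded below by a positive constant for $t\le t_2$.

*Correcting $p$ to a cusp form.* Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le t_1$ and to $1$ for $t\ge t_2$. Define a smooth function $H$ on $\mathbb C$ by
$$H(J(q))=\chi(t)\,p(q)/B_m(q)\quad(t>t_0),\qquad H=0\ \text{ on }D_{t_1}.$$
Then $v=\partial H/\partial\bar z$ is supported in the annulus $t_1\le t(z)\le t_2$. By (6.1), $|v|\le e^{-ck}e^{k\psi}$.

By Proposition 3(2), $U=\psi$ near this annulus, so $U$ is smooth and strictly subharmonic there. Apply Hörmander's theorem with $\Phi=2kU$. Since $U\le\psi$ everywhere, we obtain $Y$ with $\partial Y/\partial\bar z=v$ and
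$$\int|Y|^2e^{-2k\psi}\le e^{-2ck}.$$

Choose $0<\kappa<\frac12$ so small that $\psi$ varies by at most $c/2$ on every disc $D$ with centre $z$ and radius $\varrho=\kappa(1+|z|)$. This is possible because $\nabla\psi=O(1/|z|)$ at infinity. The Cauchy–Pompeiu formula gives
$$|Y(z)|\le C\Bigl(\varrho^{-1}\|Y\|_{L^2(D)}+\varrho\sup_D|v|\Bigr).$$
The second term vanishes for $z$ outside a fixed bounded set. So, with a smaller $c$,
$$(1+|z|)\,|Y(z)|\le e^{-ck}e^{k\psi(z)}\qquad(z\in\mathbb C).\tag{6.2}$$

The function $P=H-Y$ is entire. At infinity $H=O(|z|^{m-1})$ and $Y=O(|z|^{k/w-1})$. Hence $P$ is a polynomial of degree less than $m$, and $g=B_mP(J)$ lies in $S_k\otimes\mathbb C$.

*The coefficients of $g$.* At reduced points $g-\chi p=-B_m\,Y(J)$. Also $|B_m|\le|\Delta|^{k/w}(1+|J|)$. By (6.1) and (6.2),
$$|g-p|\le e^{-ck}e^{k\varphi(t)}\tag{6.3}$$
at all reduced points. In particular $\|g\|\le2k^2$.

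We claim that (6.3) holds on all of $X$, with a smaller $c$. Let $q$ be non-reduced, so that $t<t_0$, and put $z=J(q)$. By (6.1), it suffices to show that $|g(q)|e^{-k\varphi(t)}$ is exponentially small. By (2.1) and (4.1), this quantity equals its value at a reduced point over $z$, multiplied by $e^{-k(\omega(t)-\omega(t(z)))}\le1$. There are two possibilities.

- If $t(z)\le t_1$, the value at the reduced point is exponentially small, by (6.1) and (6.3).
- If $t(z)>t_1$, that value is at most $2k^2$, and the multiplier is at most $e^{-k(\omega(t_0)-\omega(t_1))}$.

This proves the claim.

For $n\le k$, apply Cauchy's estimate to (6.3) and use Lemma 4(1). For $n>k$, use Lemma 4(3). We get
$$|g_n-y_ne_n|\le e^{-ck}e_n\qquad(n\in I).$$
Taking real parts of the coefficients, we may assume that $g\in S_k$.

*Removing the error.* All constants are independent of $(y_n)$. Apply the same construction, rescaled, to the residuals $y_n-g_n/e_n$ for $n\le\delta k$, and iterate. The residuals shrink by a factor $e^{-ck}$ at each step. The sum of the resulting forms converges in the finite-dimensional space $S_k$ and has the stated properties. ∎

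**Completion of the proof of Theorem 1.** Take all $y_n=-1$ and put $f=E+g$. Then $f_0=1$ and
$$f_n=0\quad(1\le n\le\delta k),\qquad f_n=(1+O(e^{-ck}))\,e_n>0\quad(n\in I,\ n>\delta k).$$
So all coefficients of $f$ are nonnegative, and $d(k)>\delta k$. With §5, this proves $d(k)/k\to\delta_*$.

It remains to make the coefficients integers. We may assume $\delta$ is so close to $\delta_*$ that $t_\delta<T+0.22$. Put
$$\gamma=1/w-\delta=F'(t_\delta)\le0.22\lambda.$$
In all four cases $\gamma(t_\delta+1)<0.045$, $F(T)>0.1$, $1.34\varepsilon<0.004$ and $rJ(r)<e$.

Let $z\in\mathbb C$ and $t'=\max(t(z),T)$. Then $|z|\le J(e^{-t'})<e^{t'+1}$. The function $F(t)-\gamma t$ is minimal at $t_\delta$, so (3.4) gives
$$\psi(z)-\gamma\log^+|z|\ \ge\ F(T)-\gamma(t_\delta+1)-1.34\varepsilon\ >\ 0.05.$$
Since $|B_i|=|\Delta|^{k/w}|J|^{k/w-i}$, it follows that $\|B_i\|\le e^{-0.05k}$ for $\delta k<i\le k/w$.

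Write $f=\sum x_iB_i$. The basis $B_i=q^i+\cdots$ has integer coefficients, so the gap forces $x_i\in\mathbb Z$ for $i\le\delta k$. Round the remaining $x_i$ to integers. This preserves the gap and makes every $f_n$ an integer. It changes $f$ by a cusp form of norm at most $ke^{-0.05k}$. By Lemma 4, each $f_n$ with $n\in I$ changes by at most $k^2e^{-0.05k}e_n$, so nonnegativity is preserved. This proves Theorem 1, and Corollary 2 follows. ∎
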